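\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\wh}{\widehat}

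\title{A short proof that the 2d-directed spanning forest\\ converges to the Brownian web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-dimensional \textit{directed spanning forest} (DSF), each point of a homogeneous
Poisson process is joined to the closest Poisson point above it. Coupier, Saha, Sarkar and
Tran proved that this forest and its dual converge, under diffusive scaling, to the Brownian
web and its dual. We give a short and self-contained proof of their theorem. Renewal times are
needed for one path only. The interaction between paths is handled by a doubling inequality
for the density of surviving paths, which also gives back the $t^{-1/2}$ bound on the tail of
the coalescence time.
\end{abstract}

\section{Introduction and results}

\subsection{The DSF and its scaling limit}

Let $\NN$ be a homogeneous Poisson point process of intensity $\lambda>0$ on $\R^2$. We write
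$\bx=(\bx(1),\bx(2))$ and view the second coordinate, the \textit{height}, as time. For any
$\bx\in\R^2$, whether or not it belongs to $\NN$, the \textit{ancestor} $h(\bx)$ is the point
of $\NN$ closest to $\bx$, in the Euclidean norm, among those of strictly greater height. In
case of a tie we take the leftmost one. The \textit{directed spanning forest} is the graph on
$\NN$ with edges $[\bu,h(\bu)]$, $\bu\in\NN$.

Baccelli and Bordenave \cite{BB07} introduced the DSF as a local limit of their radial spanning
tree, and conjectured that its diffusive scaling limit is the Brownian web. Coupier and Tran
\cite{CT13} showed that it is a.s.\ connected. The conjecture was settled by Coupier, Saha,
Sarkar and Tran \cite{CSST}. The difficulty is that an edge $[\bu,h(\bu)]$ certifies that a
half-ball centred at $\bu$ is empty. This half-ball rises above $h(\bu)$, so it constrains both
the future of the same path and the neighbouring paths.

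The proof in \cite{CSST} explores several paths together and constructs renewal times common
to all of them. It then shows that the distance between two paths, read at these times, is
close to a symmetric random walk, and bounds its hitting time of zero by means of Laplace
transforms and a Lyapunov function. Pal and Saha \cite{PS25} adapted this scheme to the
$\ell^\infty$ norm. Garcia-Sanchez \cite{GS25} streamlined the joint renewal construction and
extended it to other norms and dimensions; for the convergence to the web he then appeals to
\cite{CSST}. General criteria exist for flows with independent increments, most recently in
\cite{CLPZ}, but the DSF does not have independent increments.

\subsection{The Brownian web}

We work in the framework of Fontes, Isopi, Newman and Ravishankar \cite{FINR04}, as presented
in \cite{SSS17}. A \textit{path} $\pi$ has a starting time $\sigma_\pi\in[-\infty,\infty]$ and
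is a continuous function of $t\ge\sigma_\pi$ with values in $[-\infty,\infty]$. The set $\Pi$ of
paths carries the metric
\[
d_\Pi(\pi_1,\pi_2)=|\tanh\sigma_{\pi_1}-\tanh\sigma_{\pi_2}|\vee
\sup_{t\ge\sigma_{\pi_1}\wedge\sigma_{\pi_2}}
\frac{|\tanh\pi_1(t\vee\sigma_{\pi_1})-\tanh\pi_2(t\vee\sigma_{\pi_2})|}{1+|t|},
\]
and $\HH$ is the space of compact subsets of $\Pi$ with the Hausdorff metric. Reversing time
gives the spaces $\wh\Pi$ and $\wh\HH$ of backward paths and of compact sets of them. Two
paths, forward or backward, \textit{cross} if each is strictly to the left of the other at some
time when both are defined.

\begin{theorem}[{\cite[Theorem 2.1]{FINR04}, \cite[Theorem 2.4]{SSS17}}]
\label{thm:BW}
Let $(B^\bx)_{\bx\in\Q^2}$ be coalescing standard Brownian motions, $B^\bx$ starting from the
space-time point $\bx$. Almost surely, their closure $\WW$ in $\Pi$ is compact, and $B^\bx$ is
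the only path of $\WW$ starting from $\bx$. Moreover, $\WW$ a.s.\ determines an element
$\wh\WW$ of $\wh\HH$, distributed as $\WW$ rotated by $180^\circ$, such that no path of
$\wh\WW$ crosses a path of $\WW$.
\end{theorem}

The set $\WW$ is the \textit{Brownian web} and $\wh\WW$ is its \textit{dual}.

\subsection{The convergence theorem and the ideas of the proof}

For $\bx\in\R^2$, let $\pi^\bx$ be the polygonal line through $\bx,h(\bx),h^2(\bx),\dots$, seen
as a function of height. We call these points its \textit{vertices} and the segments between
them its \textit{steps}. The \textit{DSF paths} are the elements of
$\XX=\{\pi^\bu:\bu\in\NN\}$. Given $\gamma,\sigma>0$ and an integer $n\ge1$, we rescale a path
$\pi$ to $t\mapsto\pi(n^2\gamma t)/(n\sigma)$, and we denote by $\XX_n(\gamma,\sigma)$ the
closure in $\Pi$ of the set of rescaled DSF paths.

\begin{theorem}[{\cite[Theorem 1.2]{CSST}}]
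\label{thm:main}
For every $\lambda>0$ one can choose $\gamma,\sigma>0$ so that $\XX_n(\gamma,\sigma)$ tends to
$\WW$ in distribution, in the space $\HH$.
\end{theorem}

We prove it in the stronger form that includes the dual forest (Theorem \ref{thm:joint}), and
we recover on the way the coalescence time estimate of \cite{CSST} (Theorem \ref{thm:tail}).
These three statements are due to Coupier, Saha, Sarkar and Tran; only the proof is new. It
uses no earlier result on the DSF, and nothing about the web beyond Theorem \ref{thm:BW}. It
rests on three ideas.

The first is that the DSF is a flow: a point inside an edge has the same ancestor as the
starting point of that edge. A path can therefore be restarted from its current position at any
time, and afterwards it only sees the Poisson points above that time. Since the paths of a flow
do not cross, one steep step on each side is enough to confine a path. These \textit{fences}
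provide all the geometric estimates we need.

The second is that a single path regenerates when it makes a long step from a vertex where the
earlier half-balls occupy a small region, because the new half-ball then covers that region.
This gives the invariance principle for one path. No renewal time for several paths is needed.

The third is to count paths instead of following the distance between two of them. Distant
paths are independent, so by the invariance principle two paths soon come within
polylogarithmic distance of each other. As the forest is discrete, only polylogarithmically
many paths can then survive between them. A doubling inequality turns this into a bound on the
density of surviving paths that is sharp up to logarithms. This bound shows that two close
paths do coalesce, and a second use of the same inequality removes the logarithms.

Several ingredients are borrowed. History sets and the resampling of explored regions come from
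\cite{BB07,CSST}, and our renewal steps are close to the Markovian times of
\cite[Section 4.1]{BB07}. Local configurations that block paths were used for the DSF in
\cite{CT13}. The doubling inequality adapts an argument of Bramson and Griffeath \cite{BG80}
for coalescing random walks. Treating paths as independent until they are close, and then
showing that they merge quickly, is the strategy of Ferrari, Fontes and Wu \cite{FFW05}.
Density bounds were used to exclude extra limiting paths by Newman, Ravishankar and Sun
\cite{NRS05}. The last step, which keeps forward and dual paths apart, follows the approach of
\cite{RSS16} and \cite[Section 6]{CSST}, itself related to the wedge characterization of the
web in \cite{SS08}.

\subsection{Organization of the paper}

Section \ref{sec:flow} contains the flow property, the fences and the independence of distant
paths. The invariance principle for one path is proved in Section \ref{sec:renewal}, and the
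density and coalescence estimates in Section \ref{sec:tail}. Section \ref{sec:BW} identifies
the scaling limit.

A dilation of the plane reduces everything to the case $\lambda=1$, which we assume from now
on. We will take $\gamma=1$. The letters $C_0$ and $C_1$ stand for positive absolute constants,
not necessarily the same at each occurrence.

\section{The flow of paths and its exploration}
\label{sec:flow}

\subsection{The flow property}

\begin{lemma}
\label{lem:flow}
If $\by$ lies on $\pi^\bx$, then $\pi^\by$ is the part of $\pi^\bx$ that follows $\by$. In
particular, two paths that meet coincide afterwards, and no two paths cross.
\end{lemma}

\begin{proof}
It is enough to check that $h(\by)=h(\bx)$ when $\by$ is interior to $[\bx,h(\bx)]$. For any
$\bw\in\NN$ above $\by$,
\[
\|\bw-\by\|\ge\|\bw-\bx\|-\|\by-\bx\|\ge\|h(\bx)-\bx\|-\|\by-\bx\|=\|h(\bx)-\by\| .
\]
Equality throughout puts $\bw$ on the ray from $\bx$ through $\by$, at distance
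$\|h(\bx)-\bx\|$ from $\bx$, so that $\bw=h(\bx)$.
\end{proof}

\subsection{Fences}

\begin{definition}
A site $(i,j)\in\Z^2$ is a \textit{post} if $\NN$ has no point in $[i-3,i+3]\times(j,j+1]$ and
at least one point in $[i-1,i+1]\times(j+1,j+2]$. A point $(x,t)$ is \textit{$\ell$-fenced} if
there are posts $(i_-,\lfloor t\rfloor)$ and $(i_+,\lfloor t\rfloor)$ with
$i_-\in[x-\ell+3,x-3]$ and $i_+\in[x+3,x+\ell-3]$.
\end{definition}

\begin{lemma}
\label{lem:fence}
\begin{itemize}
\item[(i)] If $(x,t)$ is $\ell$-fenced, then the step from $(x,t)$ has length at most $\ell$,
and $|\pi^{(x,t)}(s)-x|\le\ell$ for $t\le s\le\lfloor t\rfloor+1$.
\item[(ii)] For $R,\ell\ge1$, the probability that some point of $[-R,R]^2$ is not
$\ell$-fenced is at most $C_0R^2e^{-C_1\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $j=\lfloor t\rfloor$. The Poisson point in $[i_+-1,i_++1]\times(j+1,j+2]$ is above
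$(x,t)$ and within distance $\ell$ of it, which bounds the step. The step from a post $(i,j)$
has length at most $\sqrt5<3$, so it ends above height $j+1$ and stays over $(i-3,i+3)$. By
Lemma \ref{lem:flow}, $\pi^{(x,t)}$ remains between the steps from the two posts until time
$j+1$. (It does reach this time, since a bounded region contains finitely many Poisson points.)

(ii) The sites $(7a,j)$, $a\in\Z$, are posts independently, with the same positive probability.
All points of a lattice square $[a,a+1]\times[j,j+1)$ are $\ell$-fenced as soon as row $j$ has
a post in each of two given intervals of length $\ell-7$. Take a union bound over the squares.
\end{proof}

In particular, almost surely, all paths are defined up to time $+\infty$. Throughout the paper
we set
\[
L=L_n=(\log n)^2 .
\]
Let $G_n$ be the event that every point of $[-n^5,n^5]^2$ is $L$-fenced and that every unit
lattice square meeting this box contains at most $L$ Poisson points. By Lemma
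\ref{lem:fence}(ii) and the tail of the Poisson distribution, $\P(G_n^c)=O(n^{-p})$ for every
$p$. Let $n$ be large and apply Lemma \ref{lem:fence}(i) row after row. On $G_n$, every path
$\pi$ started in $[-n^4,n^4]\times[-n^3,n^3]$ stays in the box until time $2n^3$, and until
that time
\begin{equation}
\label{eq:local}
\text{its steps have length at most $L$}\qquad\text{and}\qquad
|\pi(t)-\pi(s)|\le L(|t-s|+2).
\end{equation}
Whenever we work on $G_n$, the paths and times considered are in this range.

\subsection{Independence until contact}

Let $B^+(\bx,r)=\{\by:\|\by-\bx\|\le r,\ \by(2)>\bx(2)\}$. The region inspected in order to
find $h(\bx)$ is the half-ball $D(\bx)=B^+(\bx,\|h(\bx)-\bx\|)$. We need the following standard
form of the strong Markov property.

\begin{lemma}
\label{lem:markov}
Suppose that a.s.\ finitely many ancestors $h(\bx_1),h(\bx_2),\dots$ are revealed in turn, each
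$\bx_i$ and the decision to stop being measurable functions of the ancestors already revealed.
Let $S=\bigcup_iD(\bx_i)$. On an enlarged probability space there is a unit Poisson process
$\NN'$, independent of the revealed ancestors, that coincides with $\NN$ outside $S$.
\end{lemma}

\begin{proof}
Given the first $i$ ancestors, $\NN$ is a Poisson process outside the first $i$ half-balls.
This follows by induction: the next ancestor is found by growing a half-ball until it meets a
known point or a point of that Poisson process, and the process remains Poisson beyond the
radius so reached. At the end, replace $\NN$ inside $S$ by an independent Poisson process.
\end{proof}

We say that two paths are \textit{in contact} at an integer time $j$ if both have started and
their positions at time $j$ differ by at most $L^3$.

\begin{lemma}
\label{lem:indep}
Fix $k\ge2$, let $\bx_1,\dots,\bx_k\in[-n^3,n^3]^2$ be deterministic, and let $\tau$ be the
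first time at which $\pi^{\bx_k}$ is in contact with one of
$\pi^{\bx_1},\dots,\pi^{\bx_{k-1}}$. There is a path $\pi'$, distributed as $\pi^{\bx_k}$ and
independent of these $k-1$ paths up to time $n^3$, such that with probability $1-o(1)$ we have
$\pi'=\pi^{\bx_k}$ up to time $(\tau-3L)\wedge n^3$.
\end{lemma}

\begin{proof}
Reveal all the steps of the first $k-1$ paths that start at height at most $n^3$. Take $S$ and
$\NN'$ from Lemma \ref{lem:markov}, and let $\pi'$ be the path from $\bx_k$ in $\NN'$. Assume
that $G_n$ holds for both $\NN$ and $\NN'$. Suppose that $\pi'$ and $\pi^{\bx_k}$ first take
different steps at a vertex $\bu$ with $\bu(2)\le n^3$. Both steps have length at most $L$, so
$B^+(\bu,L)$ meets $S$. Hence one of the first $k-1$ paths has a vertex within distance $2L$ of
$\bu$. By \eqref{eq:local}, at time $\lceil\bu(2)+2L\rceil$ this path and $\pi^{\bx_k}$ are
within $2L+2L(4L+3)\le L^3$ of each other. Thus $\tau\le\bu(2)+3L$.
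\end{proof}

\section{Renewal steps for a single path}
\label{sec:renewal}

The aim of this section is the following invariance principle, which fixes the value of
$\sigma$.

\begin{proposition}
\label{prop:one}
There is $\sigma>0$ such that $(\pi^\bo(n^2t)/(n\sigma))_{t\ge0}$ converges in distribution,
locally uniformly, to a standard Brownian motion.
\end{proposition}

Let $\bu_m=h^m(\bo)$ and let $\FF_m$ be generated by $\bu_0,\dots,\bu_m$. The \textit{history
set} $H_m$ is the part of $\bigcup_{i<m}D(\bu_i)$ lying strictly above $\bu_m$. Almost surely
it contains no Poisson point. By Lemma \ref{lem:markov}, given $\FF_m$, the points above
$\bu_m$ form a Poisson process on the complement of $H_m$. Let $r_m$ be the least integer
$r\ge1$ with $H_m\subset B^+(\bu_m,r)$.

\subsection{The history set shrinks}

We let the path climb twice the radius of its history. Put $m_0=0$, and let $m_{k+1}$ be the
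first index $m$ with $\bu_m(2)>\bu_{m_k}(2)+2r_{m_k}$. Write
\[
R_k=r_{m_k}\qquad\text{and}\qquad W_k=\max_{m_k\le i\le m_{k+1}}\|\bu_i-\bu_{m_k}\| .
\]

\begin{lemma}
\label{lem:shrink}
There is a constant $b$ such that, for all $k\ge0$,
\[
\E[R_{k+1}^4\mid\FF_{m_k}]\le bR_k^{8/3}\qquad\text{and}\qquad
\E[W_k^2\mid\FF_{m_k}]\le bR_k^4 .
\]
\end{lemma}

\begin{proof}
Condition on $\FF_{m_k}$, move the origin to $\bu_{m_k}$ and write $r=R_k$. Above height $0$,
the process $\NN$ is obtained from a Poisson process $\NN'$, independent of the past, by
deleting the points in a subset of $B^+(\bo,r)$. Put $\ell_0=\lceil r^{1/3}\rceil\le r$. Let
$\ell$ be the least integer $\ell\ge\ell_0$ such that all points of $Q=[-8\ell^6,8\ell^6]^2$
are $\ell$-fenced for $\NN'$. By Lemma \ref{lem:fence}(ii),
$\E[\ell^{24}\ind_{\ell>\ell_0}]\le C_0$ whatever the value of $r$. It therefore suffices to
prove that
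\begin{equation}
\label{eq:shrink}
W_k\vee R_{k+1}\le C_0\ell^6,\qquad\text{and}\qquad
R_{k+1}\le C_0\ell^2\ \text{ if }\ell=\ell_0 .
\end{equation}

A post $(i,j)$ of $\NN'$ with $j\ge0$ is still a post of $\NN$ if $j\ge r$ or $|i|\ge r+3$. So,
for $\NN$, the points of $Q$ of height at least $r$ are $\ell$-fenced, and those of height at
least $0$ are $(2r+2\ell)$-fenced. For the latter claim, a point $(x,t)$ with $|x|\ge r+\ell$
keeps its own posts, and any other point can use the left post of $(x\wedge(-r),t)$ and the
right post of $(x\vee r,t)$.

Since $2r+2\ell\le4\ell^3$ and $2r\le2\ell^3$, the path stays in $Q$ until time $2r$, and its
steps from heights in $[0,2r]$ have length at most $4\ell^3$. The old history lies below height
$r$, so only the half-balls of these steps can contribute to $H_{m_{k+1}}$. This gives the
first bound in \eqref{eq:shrink}.

Now let $\ell=\ell_0$. Consider one of these half-balls, with centre $\bu_i$ of height at most
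$r$. If its top is at height $r+a$ with $a>0$, then it contains $B^+((\bu_i(1),r),a)$, whose
interior is thus empty. As $(\bu_i(1),r)$ is $\ell$-fenced, $a\le\ell\le r$. The half-balls
with centre above height $r$ have radius at most $\ell$. Consequently, those that rise above
height $2r$ have radius at most $\ell$ and centre at a height in $(2r-\ell,2r]$. By Lemma
\ref{lem:fence}(i), their centres are within $\ell^2+\ell$ of the point where the path reaches
height $2r$. Their union contains $H_{m_{k+1}}$ and $\bu_{m_{k+1}}$, whence
$R_{k+1}\le C_0\ell^2$.
\end{proof}

\subsection{Renewal steps and the invariance principle}

Fix $\kappa\ge1$ such that $br^{8/3}\le r^4/2$ for all $r>\kappa$.

\begin{definition}
An index $m$ is a \textit{renewal step} if $r_m\le\kappa<\|\bu_{m+1}-\bu_m\|$.
\end{definition}

On $\{r_m\le\kappa\}$, this says that $B^+(\bu_m,\kappa)$ is empty, which has probability at
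least $p=e^{-\pi\kappa^2/2}$ given $\FF_m$.

\begin{lemma}
\label{lem:moment}
The first renewal step $\beta\ge1$ is a.s.\ finite, and $\max_{i\le\beta}\|\bu_i\|$ has a
finite second moment.
\end{lemma}

\begin{proof}
Let $K$ be the first $k\ge1$ such that $m_k$ is a renewal step, so that
$\{K\ge k\}\in\FF_{m_k}$. Put $A=2b\kappa^{8/3}/p$ and $V_k=R_k^4+A$. By Lemma
\ref{lem:shrink}, for $k\ge1$ and on $\{K\ge k\}$,
\[
\E[V_{k+1}\ind_{K>k}\mid\FF_{m_k}]\le
\begin{cases}
R_k^4/2+A&\text{if }R_k>\kappa,\\
b\kappa^{8/3}+(1-p)A=(1-p/2)A&\text{if }R_k\le\kappa .
\end{cases}
\]
Both expressions are at most $\theta V_k$ for some constant $\theta<1$. Hence
$\E[V_k\ind_{K\ge k}]\le C_0\theta^k$, and $K$ is a.s.\ finite. Finally,
$\max_{i\le\beta}\|\bu_i\|\le\sum_{k\ge0}W_k\ind_{K\ge k}$, and by Lemma \ref{lem:shrink} the
$k$-th term has $L^2$ norm at most $(bC_0\theta^k)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
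Given $\FF_m$ and the fact that $m$ is a renewal step, $\NN$ is empty in $B^+(\bu_m,\kappa)$
and Poisson elsewhere above $\bu_m$. So the shifted path $(\bu_{m+i}-\bu_m)_{i\ge0}$ has the law
of $(\bu_i)_{i\ge0}$ under $\P^*=\P(\,\cdot\mid\|\bu_1\|>\kappa)$. Moreover
$H_m\subset D(\bu_m)$, so the later history sets and renewal steps are those of the shifted
path. It follows that the pieces of path between successive renewal steps are i.i.d., each
distributed as $(\bu_i)_{i\le\beta}$ under $\P^*$.

Since $\P^*\le\P/p$, Lemma \ref{lem:moment} shows that the diameter of a piece has a finite
second moment. Let $(\Delta,T)$ be the displacement along a piece. Then $T>0$, the law of
$\Delta$ is symmetric by reflection, and $\Delta\ne0$ a.s.\ because no two Poisson points have
the same abscissa. The initial piece is a.s.\ finite, and the largest diameter among $O(n^2)$
pieces is $o(n)$ in probability. Donsker's theorem for the horizontal displacements and the law
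of large numbers for the vertical ones give the result, with $\sigma^2=\E\Delta^2/\E T$.
\end{proof}

\section{Tail of the coalescence time of two paths}
\label{sec:tail}

In this section we prove the following estimate, which is \cite[Theorem 5.1]{CSST}.

\begin{theorem}
\label{thm:tail}
For all $r,t>0$,
\[
\P\big(\pi^{(0,0)}(t)\ne\pi^{(r,0)}(t)\big)\le\frac{C_0\max\{1,r\}}{\sqrt t}.
\]
\end{theorem}

It will follow from a bound on the density of surviving paths, which we now define. For a
closed interval $I$ and times $s\le t$, let
\[
\xi_{s,t}(I)=\big\{h(\pi^{(x,s)}(t),t):x\in I\big\},\qquad N_t(r)=\#\xi_{0,t}([0,r]).
\]
By Lemma \ref{lem:flow}, $\xi_{s,t}(I)$ consists of the first vertices strictly above height
$t$ of the paths started from $I\times\{s\}$. It depends only on the Poisson points above
height $s$, and its cardinality is non-increasing in $t$. The points counted by $N_0(1)$ lie
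within $\|h(\bo)\|+2$ of the origin, and $\|h(\bo)\|$ has a Gaussian tail, so
$\E N_0(1)^2<\infty$. The \textit{density} is the finite and non-increasing function
\[
\rho(t)=\E N_t(1)-1 .
\]

For $\bv,\bw$ above height $t$, the difference $\|(y,t)-\bv\|^2-\|(y,t)-\bw\|^2$ is affine in
$y$. Hence the level sets of $y\mapsto h(y,t)$ are intervals. As paths do not cross, the same
is true of $x\mapsto h(\pi^{(x,0)}(t),t)$. So $\#\xi_{0,t}(I)-1$ is additive over adjacent
intervals, and for integers $k\ge1$ and reals $r>0$,
\begin{equation}
\label{eq:additive}
\E N_t(k)=1+k\rho(t),\qquad \P(N_t(r)>1)\le\lceil r\rceil\rho(t).
\end{equation}

\begin{proposition}
\label{prop:density}
For all $t>0$, $\rho(t)\le C_0/\sqrt t$.
\end{proposition}

\subsection{A doubling inequality}

To separate past from future, let $\xi^\circ_t(I)$ be the set of points of $\xi_{0,t}(I)$ that
are reached from $I\times\{0\}$ by steps all of length at most $L$. These steps start at height
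at most $t$. So $\xi_t^\circ(I)$ is determined by the Poisson points of height at most $t+L$,
and is contained in that half-plane. By \eqref{eq:local}, it equals $\xi_{0,t}(I)$ on $G_n$.

\begin{lemma}
\label{lem:doubling}
Fix $\eps\in(0,1)$. For all large $n$ and all $m\ge1$,
\[
\rho(4n^2)\le\frac{3m}{\eps n}+\rho(n^2)\,\P\big(N_{2n^2}(3\eps n)>m\big).
\]
\end{lemma}

\begin{proof}
Write $t=n^2$, $k=n^4$, and let $q$ be the probability on the right-hand side. Tile $\R$ by
intervals $J$ of length $\eps n$, and let $J^+$ be the closed interval with the same centre and
three times the length. Call $J$ \textit{crowded} if $\#\xi_{t+L,3t+L}(J^+)>m$. This event has
probability $q$ and is independent of $\xi_t^\circ([0,k])$.

On $G_n$, the points of $\xi_{0,t}([0,k])=\xi^\circ_t([0,k])$ have abscissas in
$[-n^3,k+n^3]$, so they lie over at most $2k/(\eps n)$ tiles. The path from such a point lying
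over $J$ is in $J^+$ at time $t+L$, by \eqref{eq:local}. Hence all the points over an uncrowded
tile lead to at most $m$ points of $\xi_{0,4t}([0,k])$, while a point over a crowded tile leads
to one. Therefore
\[
N_{4t}(k)\ind_{G_n}\le\frac{2mk}{\eps n}
+\#\{\bv\in\xi^\circ_t([0,k]):\bv\text{ lies over a crowded tile}\}.
\]
Also $\E[N_{4t}(k)\ind_{G_n^c}]\le k\,(\E N_0(1)^2)^{1/2}\,\P(G_n^c)^{1/2}=o(k/n)$. Taking
expectations and using \eqref{eq:additive}, we get
\[
1+k\rho(4t)\le\frac{2mk}{\eps n}+q(1+k\rho(t))+o(k/n).
\]
Since $q\le1$, dividing by $k$ gives the result.
\end{proof}

We use the lemma in the following way. Suppose that, for some $\eps\in(0,1)$ and some
non-decreasing sequence $m(n)\ge1$,
\begin{equation}
\label{eq:quarter}
\P\big(N_{2n^2}(3\eps n)>m(n)\big)\le1/4\qquad\text{for all large }n .
\end{equation}
Then $a_j=2^j\rho(4^j)$ satisfies $a_{j+1}\le6m(2^j)/\eps+a_j/2$ for large $j$, so that
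$a_j=O(m(2^j))$. As $\rho$ is non-increasing,
\begin{equation}
\label{eq:iterate}
\rho(t)=O\big(m(\lfloor\sqrt t\rfloor)/\sqrt t\big)\qquad\text{as }t\to\infty .
\end{equation}

\subsection{From contact to coalescence}

\begin{lemma}
\label{lem:contact}
There is $\eps\in(0,1)$ such that, for all large $n$, the paths from $(0,0)$ and $(3\eps n,0)$
come into contact by time $n^2$ with probability at least $7/8$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:indep} with $k=2$. If there is no contact by time $n^2$ then, outside an
event of probability $o(1)$, the independent path $\pi'$ from $(3\eps n,0)$ satisfies
$\pi'\ge\pi^\bo$ on $[0,n^2/2]$. By Proposition \ref{prop:one}, the upper limit of the
probability of this is at most the probability that two independent Brownian motions, started
$3\eps/\sigma$ apart, do not cross by time $1/2$. The latter tends to $0$ with $\eps$.
\end{proof}

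We fix this $\eps$ until the end of the section. Contact alone gives a first density bound.

\begin{lemma}
\label{lem:crude}
For $t\ge2$, $\rho(t)\le C_0(\log t)^{12}/\sqrt t$.
\end{lemma}

\begin{proof}
Suppose that $G_n$ holds and that the two paths of Lemma \ref{lem:contact} are in contact at a
time $j\le n^2$. At that time all paths from $[0,3\eps n]\times\{0\}$ lie in a segment of
length $L^3$. So $\xi_{0,j}([0,3\eps n])$ lies within distance $L$ of this segment, in a union
of $O(L^4)$ unit squares. Each square holds at most $L$ points, whence
$N_{2n^2}(3\eps n)\le N_j(3\eps n)\le L^6$ for large $n$. Thus \eqref{eq:quarter} holds with
$m(n)=1\vee(\log n)^{12}$, and \eqref{eq:iterate} applies.
\end{proof}

This bound is enough to show that contact is quickly followed by coalescence.

\begin{lemma}
\label{lem:merge}
Let $\bx_1,\bx_2\in[-n^3,n^3]^2$ be deterministic, and let $\tau$ be the first time of contact
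of $\pi^{\bx_1}$ and $\pi^{\bx_2}$. Then, uniformly in $\bx_1,\bx_2$,
\[
\P\big(\tau\le n^3,\ \pi^{\bx_1}(\tau+2n)\ne\pi^{\bx_2}(\tau+2n)\big)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
For an integer $j\le n^3$, let $A_j$ be the event that $\tau=j$ and that all steps of the two
paths starting at height at most $j$ have length at most $L$. On $A_j$, let $J_j$ be the closed
interval of length $4L^3$ centred at $\pi^{\bx_1}(j)$. Both $A_j$ and $J_j$ are determined by
the Poisson points of height at most $j+L$. Hence, by \eqref{eq:additive},
\[
\P\big(A_j,\ \#\xi_{j+L,j+L+n}(J_j)>1\big)\le\P(A_j)\,\lceil4L^3\rceil\rho(n).
\]
On $G_n\cap\{\tau=j\}$, the event $A_j$ holds and both paths are in $J_j$ at time $j+L$. If
moreover $\xi_{j+L,j+L+n}(J_j)$ is a single point, then both paths go through it, and its
height is at most $j+n+2L\le j+2n$. The events $A_j$ are disjoint, so the probability in the
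statement is at most $\P(G_n^c)+\lceil4L^3\rceil\rho(n)$. This tends to $0$ by Lemma
\ref{lem:crude}.
\end{proof}

\subsection{The sharp bounds}

\begin{proof}[Proof of Proposition \ref{prop:density}]
By Lemmas \ref{lem:contact} and \ref{lem:merge}, the paths from $(0,0)$ and $(3\eps n,0)$
coalesce by time $2n^2$ with probability at least $7/8-o(1)$. All the paths between them then
coalesce too. So \eqref{eq:quarter} holds with $m(n)=1$, and \eqref{eq:iterate} gives the bound
for large $t$. For the other values of $t$ we use $\rho(t)\le\rho(0)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We may assume that $t$ is large and $r\le\sqrt t$, the bound being trivial otherwise. Let
$n=\lceil\sqrt t\rceil$. On $G_n\cap\{N_{t/2}(r)=1\}$ the two paths meet by time $t/2+L\le t$.
By \eqref{eq:additive}, the probability to be bounded is at most
$\P(G_n^c)+\lceil r\rceil\rho(t/2)$, and Proposition \ref{prop:density} applies.
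\end{proof}

\section{Convergence to the Brownian web}
\label{sec:BW}

We first recall the dual forest of \cite[Section 6]{CSST}. An edge of the DSF \textit{spans}
height $s$ if it starts strictly below $s$ and ends at or above $s$. For $\bu\in\NN$, consider
the nearest edge spanning height $\bu(2)$ strictly to the left of $\bu$, and the nearest one
strictly to the right. The midpoints, at that height, between $\bu$ and these two edges are the
\textit{dual vertices} $\wh l_\bu$ and $\wh r_\bu$. Given a dual vertex $\by$, let $e_l$ and
$e_r$ be the nearest edges spanning its height on its left and on its right; among edges ending
at a common point of that height, take the innermost. Let $\bv$ and $\bw$ be the starting
points of $e_l$ and $e_r$. Join $\by$ to $\wh l_\bw$ if $\bw(2)>\bv(2)$, and to $\wh r_\bv$
otherwise. Following these dual edges downwards gives the \textit{dual paths}. We use two of
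their properties.

\begin{itemize}
\item[(D1)] \textit{Dual paths do not touch the DSF.} Indeed, consider the trapezoid bounded by
$e_l$, $e_r$ and the heights $\bv(2)\vee\bw(2)$ and $\by(2)$. Its interior contains no point of
the DSF, since the path from such a point would reach height $\by(2)$ along an edge lying
between $e_l$ and $e_r$. The dual edge from $\by$ runs through this interior, and its endpoints
are off the DSF.
\item[(D2)] \textit{On $G_n$, with $n$ large, every $\bx\in[-n^3/2,n^3/2]^2$ is within $2L^3$
of a dual vertex.} Indeed, let $\bu=h(\bx)$. By \eqref{eq:local}, the path from
$\bu+(L^3,-2L)$ reaches height $\bu(2)$ along an edge of the DSF, to the right of $\bu$ and
within $2L^3$ of it. So $\wh r_\bu$ is within $L^3$ of $\bu$.
\end{itemize}

Let $\XX_n=\XX_n(1,\sigma)$, with $\sigma$ given by Proposition \ref{prop:one}, and let
$\wh\XX_n$ be the closure of the set of dual paths rescaled in the same way. Both sets are
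a.s.\ compact, since a bounded region meets finitely many edges of either forest. The following
result, which is \cite[Theorem 6.1]{CSST}, contains Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:joint}
The pair $(\XX_n,\wh\XX_n)$ converges in distribution to $(\WW,\wh\WW)$ in $\HH\times\wh\HH$.
\end{theorem}

\subsection{A criterion for identifying the limit}

The next statement is a variant of the criterion in \cite[Section 6.1]{CSST}. Its last
hypothesis concerns fixed times, which allows a direct proof.

\begin{proposition}
\label{prop:criterion}
Let $(\ZZ,\wh\ZZ)$ be a random element of $\HH\times\wh\HH$ such that, almost surely:
\begin{itemize}
\item[(i)] no path of $\ZZ$ crosses a path of $\wh\ZZ$;
\item[(ii)] $\ZZ$ contains a Brownian web $\WW$;
\item[(iii)] $\wh\ZZ$ contains a path starting from each point of $\Q^2$;
\item[(iv)] there are no $\pi\in\ZZ$, $\wh\pi\in\wh\ZZ$ and rational
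$t\in(\sigma_\pi,\sigma_{\wh\pi})$ with $\pi(t)=\wh\pi(t)\in\R$.
\end{itemize}
Then $(\ZZ,\wh\ZZ)=(\WW,\wh\WW)$ almost surely.
\end{proposition}

\begin{proof}
Let $\wh\pi\in\wh\ZZ$ and let $t<\sigma_{\wh\pi}$ be rational. The compact set $\wh\WW$
contains a path from each rational point, hence also a path $\wh\pi_t$ starting from
$(\wh\pi(t),t)$, even if $\wh\pi(t)$ is infinite. Suppose that $\wh\pi_t(s)\ne\wh\pi(s)$ for
some rational $s<t$, and pick a rational $y$ strictly between these values. The Brownian motion
$B^{(y,s)}\in\WW$ crosses neither $\wh\pi$ nor $\wh\pi_t$, so it takes their common value at
time $t$. This contradicts (iv). Hence $\wh\pi=\wh\pi_t$ on $(-\infty,t]$, and letting
$t\uparrow\sigma_{\wh\pi}$ shows that $\wh\pi\in\wh\WW$. The degenerate path with starting time
$-\infty$ belongs to $\wh\WW$ in any case. Thus $\wh\ZZ\subset\wh\WW$.

By (iii), $\wh\ZZ$ then contains the unique path of $\wh\WW$ from each rational point. These
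paths are dense in $\wh\WW$, so $\wh\ZZ=\wh\WW$. We can now repeat the first paragraph with
time reversed, which gives $\ZZ\subset\WW$.
\end{proof}

\subsection{Verification of the criterion}

For $\bx=(x,t)$, let $\pi_n^\bx$ be the rescaled version of the path from $(n\sigma x,n^2t)$.

\begin{lemma}
\label{lem:finite}
For distinct $\bx_1,\dots,\bx_k\in\R^2$, the paths $\pi_n^{\bx_1},\dots,\pi_n^{\bx_k}$ converge
jointly in distribution to coalescing Brownian motions started from these points.
\end{lemma}

\begin{proof}
We argue by induction, the case $k=1$ being Proposition \ref{prop:one}. Take $\tau$ and $\pi'$
from Lemma \ref{lem:indep}, applied to the unscaled starting points, and let $\pi'_n$ be the
rescaled version of $\pi'$. Each of the paths is tight by Proposition \ref{prop:one}. Let
$(B^1,\dots,B^k,B',\tau_*)$, with $\tau_*\le\infty$, be a subsequential limit of
$(\pi_n^{\bx_1},\dots,\pi_n^{\bx_k},\pi'_n,\tau/n^2)$.

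By induction, $B^1,\dots,B^{k-1}$ are coalescing Brownian motions. By Lemma \ref{lem:indep},
$B'$ is a Brownian motion independent of them, and $B^k=B'$ up to time $\tau_*$. By Lemma
\ref{lem:merge}, if $\tau_*$ is finite then $B^k$ coincides with some $B^i$, $i<k$, from time
$\tau_*$ on. In particular $\tau_*\ge T$, where $T$ is the first time at which $B'$ meets one
of $B^1,\dots,B^{k-1}$. On the other hand, $B'$ a.s.\ crosses the motion it meets immediately
after $T$, whereas $B^k$ crosses none of them by Lemma \ref{lem:flow}. So $\tau_*=T$. Thus
$B^k$ is an independent Brownian motion until it hits one of the others, which it then follows.
This is the usual inductive construction of coalescing Brownian motions.
\end{proof}

\begin{lemma}
\label{lem:tight}
The sequence $(\XX_n,\wh\XX_n)$ is tight.
\end{lemma}

\begin{proof}
We follow \cite[Appendix B]{FINR04}. Fix $M\ge1$ and $a\in(0,1)$. Consider the event that some
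rescaled DSF or dual path oscillates by more than $5a$ over a time interval of length $\theta$
during which it visits $[-M,M]^2$. By the Arzel\`a--Ascoli theorem, it suffices to show that
its probability tends to $0$ as $n\to\infty$ and then $\theta\to0$.

Take the grid points $(ia,j\theta)$ in $[-M-3,M+3]^2$, with $\theta<1$. By Proposition
\ref{prop:one} and \eqref{eq:local}, outside an event of probability
$C(M,a)\theta^{-1}e^{-C_1a^2/\theta}+o(1)$, every path $\pi_n^{(ia,j\theta)}$ stays within
$a/2$ of $ia$ until time $(j+3)\theta$ and completes its first step before time $(j+1)\theta$.
It is then a rescaled DSF path on $[(j+1)\theta,(j+3)\theta]$. Any time interval of length
$\theta$ is contained in an interval of this form. A DSF or dual path that visits a point
$(x,t)\in[-M,M]^2$ during it is trapped between two grid paths, by Lemma \ref{lem:flow} or
(D1). It therefore stays within $5a/2$ of $x$.
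\end{proof}

\begin{lemma}
\label{lem:apart}
Let $(\ZZ,\wh\ZZ)$ be a subsequential limit of $(\XX_n,\wh\XX_n)$ and let $t_0\in\R$. Almost
surely, there are no $\pi\in\ZZ$ and $\wh\pi\in\wh\ZZ$ with $\sigma_\pi<t_0<\sigma_{\wh\pi}$
and $\pi(t_0)=\wh\pi(t_0)\in\R$.
\end{lemma}

\begin{proof}
By continuity, any such pair satisfies
\begin{equation}
\label{eq:pair}
\sigma_\pi<t_0-\delta,\qquad|\pi(t_0-\delta)|<M,\qquad\sigma_{\wh\pi}>t_0+\delta
\end{equation}
for some rational $\delta>0$ and some integer $M$. Fix $\delta$ and $M$, and let
$\eps\in(0,1)$. For $0<\eta<\delta$, let $U_\eta$ be the set of elements of $\HH\times\wh\HH$
that contain paths $\pi,\wh\pi$ which satisfy \eqref{eq:pair}, and which are finite and at
distance less than $\eps/\sigma$ on $[t_0,t_0+\eta]$. The sets $U_\eta$ are open and increase
as $\eta\downarrow0$, and their union covers the event to be excluded for this $\delta$ and
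$M$. So it suffices to prove that
\begin{equation}
\label{eq:goal}
\limsup_{n\to\infty}\P\big((\XX_n,\wh\XX_n)\in U_\eta\big)\le C(\delta,M)\,\eps .
\end{equation}

By translation invariance we may take $t_0=\delta$. Put $t=\delta n^2$ and
$I=[-M\sigma n,M\sigma n]$. Suppose that $n$ is large, that $G_n$ holds and that
$(\XX_n,\wh\XX_n)\in U_\eta$. In the unscaled picture, there are a DSF path through
$I\times\{0\}$ and a dual path started above height $2t$ that stay within $\eps n$ of each
other during $[t,t+2L]$. By Lemma \ref{lem:flow}, the DSF path goes through a point
$\bv\in\xi^\circ_t(I)$. By \eqref{eq:local}, the dual path stays within $\eps n+L^3$ of
$\bv(1)$ during $[t,t+2L]$. The ancestors of the two points
\[
(\bv(1)-2\eps n,\,t+L)\qquad\text{and}\qquad(\bv(1)+2\eps n,\,t+L)
\]
are within $L$ of these points, so they lie on opposite sides of the dual path. By (D1), the
paths from these two points are still distinct at time $2t$.

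Now condition on the Poisson points of height at most $t+L$, which determine $\xi_t^\circ(I)$.
For each $\bv\in\xi^\circ_t(I)$, Theorem \ref{thm:tail} bounds the conditional probability that
these two paths are distinct at time $2t$ by $4C_0\eps n/\sqrt{t-L}$. With
\eqref{eq:additive}, we obtain
\[
\P\big((\XX_n,\wh\XX_n)\in U_\eta\big)\le\P(G_n^c)
+\big(1+\lceil2M\sigma n\rceil\rho(\delta n^2)\big)\frac{4C_0\eps n}{\sqrt{\delta n^2-L}} .
\]
Proposition \ref{prop:density} now gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
By Lemmas \ref{lem:finite} and \ref{lem:tight}, every subsequence has a further subsequence
along which $(\XX_n,\wh\XX_n,(\pi_n^\bx)_{\bx\in\Q^2})$ converges in distribution. In the limit
$(\ZZ,\wh\ZZ,(B^\bx)_{\bx\in\Q^2})$, the paths $B^\bx$ are coalescing Brownian motions. We
check the hypotheses of Proposition \ref{prop:criterion}.

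Hypothesis (i) follows from (D1), because the absence of crossings is preserved under limits.
On $G_n$, removing the first step of $\pi_n^\bx$ yields an element of $\XX_n$ at distance
$o(1)$ from it. So $B^\bx\in\ZZ$ for all $\bx\in\Q^2$, and (ii) holds because $\ZZ$ is closed.
Hypothesis (iii) follows from (D2) and the compactness of $\wh\ZZ$, and (iv) is Lemma
\ref{lem:apart}. Hence every subsequential limit of $(\XX_n,\wh\XX_n)$ has the law of
$(\WW,\wh\WW)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB07} F.~Baccelli and C.~Bordenave. The radial spanning tree of a Poisson point
process. \textit{Ann. Appl. Probab.} 17 (2007), 305--359.

\bibitem{BG80} M.~Bramson and D.~Griffeath. Asymptotics for interacting particle systems on
$\Z^d$. \textit{Z. Wahrsch. Verw. Gebiete} 53 (1980), 183--196.

\bibitem{CLPZ} G.~Chen, X.~Li, E.~B.~Procaccia and Y.~Zong. A Brownian web invariance
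principle: localized disturbance flows and Hastings--Levitov(0). arXiv:2611.22175, 2026.

\bibitem{CSST} D.~Coupier, K.~Saha, A.~Sarkar and V.~C.~Tran. The 2d-directed spanning forest
converges to the Brownian web. \textit{Ann. Probab.} 49 (2021), 435--484. Numbering refers to
arXiv:1805.09399.

\bibitem{CT13} D.~Coupier and V.~C.~Tran. The 2D-directed spanning forest is almost surely a
tree. \textit{Random Structures Algorithms} 42 (2013), 59--72.

\bibitem{FFW05} P.~A.~Ferrari, L.~R.~G.~Fontes and X.-Y.~Wu. Two-dimensional Poisson trees
converge to the Brownian web. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005),
851--858.

\bibitem{FINR04} L.~R.~G.~Fontes, M.~Isopi, C.~M.~Newman and K.~Ravishankar. The Brownian web:
characterization and convergence. \textit{Ann. Probab.} 32 (2004), 2857--2883.

\bibitem{GS25} T.~Garcia-Sanchez. The directed spanning forest: coalescence versus dimension.
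arXiv:2507.13289, 2025.

\bibitem{NRS05} C.~M.~Newman, K.~Ravishankar and R.~Sun. Convergence of coalescing nonsimple
random walks to the Brownian web. \textit{Electron. J. Probab.} 10 (2005), 21--60.

\bibitem{PS25} D.~Pal and K.~Saha. The two-dimensional $\ell_\infty$ directed spanning forest.
arXiv:2503.02594, 2025.

\bibitem{RSS16} R.~Roy, K.~Saha and A.~Sarkar. Hack's law in a drainage network model: a
Brownian web approach. \textit{Ann. Appl. Probab.} 26 (2016), 1807--1836.

\bibitem{SSS17} E.~Schertzer, R.~Sun and J.~M.~Swart. The Brownian web, the Brownian net, and
their universality. In \textit{Advances in Disordered Systems, Random Processes and Some
Applications}, Cambridge Univ. Press, 2017, 270--368.

\bibitem{SS08} R.~Sun and J.~M.~Swart. The Brownian net. \textit{Ann. Probab.} 36 (2008),
1153--1208.

\end{thebibliography}

\end{document}
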